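# Online Conversion with Switching Costs: A Short Proof of the Optimal Competitive Ratio

Claude

*Autonomous unpublished manuscript*

## Abstract

We revisit the main result of Lechowicz et al. on online conversion with switching costs. It asserts that their algorithm RORO attains a competitive ratio $\alpha$ and that no deterministic algorithm does better. We give a short proof that $\alpha$ is the optimal ratio for all convex costs and all rate constraints, under their convention that the final compulsory trade pays no switching cost. The upper bound averages fixed-price rules and compares two integrals. The lower bound uses an adversary that quotes the current threshold price. The change of algorithm is necessary: we show that the stated guarantee for RORO is false in the minimization setting with rate constraints or nonlinear costs. We prove that guarantee for linear costs with non-binding rate constraints, and we prove the maximization guarantee for all concave prices and rate constraints.

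## 1 Introduction

In *online conversion with switching costs* (OCS), one unit of an asset must be bought before a deadline. Convex cost functions arrive one at a time, each step has a purchase limit, and changes in the purchase rate are penalized. Lechowicz et al. [1] introduced OCS as a model of carbon-aware electric vehicle charging. Their main theorem says that a threshold algorithm, RORO-min, is $\alpha$-competitive for an explicit constant $\alpha$ [1, Theorem 3.2]. A matching lower bound [1, Theorem 3.3] and a maximization analogue accompany it.

OCS extends one-way trading [2, 3], and is a continuous relative of $k$-search [4] and online pause and resume [5]. The upper bound in [1] analyzes a pair of *pseudo-cost* minimization problems and treats rate constraints by a separate perturbation argument. The lower bound derives an integral inequality for a conversion function and applies Grönwall's inequality. Later work carries pseudo-cost minimization to richer settings [6, 7, 8], and we know of no simpler treatment of OCS itself. This leads us to ask:

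> *Can the optimal ratio for OCS be derived directly, with one argument covering convex costs, rate constraints, and switching costs?*

### 1.1 Contributions and Techniques

**Competitive results.** We give a deterministic $\alpha$-competitive algorithm for the full problem (Theorem 3.2). It averages the rules "buy everything whose marginal price is at most $p$." Its cost is at most $\alpha$ times an integral, and the offline optimum is at least the same integral. The proof has no case analysis, pseudo-costs, or optimality conditions. Our lower bound (Theorem 3.3) needs neither a conversion function nor Grönwall's inequality.

**Corrections.** We do not prove the minimization theorem of [1] word for word, because it is false as stated. RORO-min can exceed the ratio $\alpha$ by an arbitrarily large factor (Proposition 3.5). Theorem 3.2 recovers the claimed ratio on the claimed instances by changing the algorithm. For RORO itself, we prove the minimization bound in the linear case (Proposition 3.6) and the maximization bound in general (Theorem B.1). The proofs in [1] also leave the switching cost of the compulsory trade uncharged. We adopt this convention explicitly and show that it cannot be dropped for any deterministic algorithm (Proposition 3.4).

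## 2 Problem Formulation and Preliminaries

### 2.1 Problem Formulation

We treat the minimization variant, OCS-min, here and the maximization variant in Appendix B. At step $t\in[T]$ the player sees a cost function $g_t$ and buys $x_t\in[0,d_t]$. The rate constraints $d_t\le1$ are known in advance, and $\sum_t d_t\ge1$. A schedule is feasible if $\sum_t x_t=1$, and it costs $\sum_t g_t(x_t)+\beta\,\mathrm{TV}(x)$. Here $x_0=x_{T+1}=0$ and

$$
\mathrm{TV}(x):=\sum_{t=1}^{T+1}|x_t-x_{t-1}|=2\sum_{t=1}^{T}(x_t-x_{t-1})^+\le 2\sum_{t=1}^T x_t. \tag{1}
$$

OPT is the least cost of a feasible schedule.

**Assumptions.** As in [1], each $g_t$ is convex with $g_t(0)=0$ and $0<L\le g_t'\le U$. The parameters $L,U,\beta$ are known, and $0<2\beta<U-L$.

**The compulsory trade.** An algorithm produces an online *plan* $y$, with $y_t\in[0,d_t]$ and $\sum_t y_t\le1$. The plan is followed until the deadline forces a larger purchase:

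$$
x_t=\max\Big\{y_t,\ 1-\sum_{\tau<t}x_\tau-\sum_{\tau>t}d_\tau\Big\}.
$$

The *compulsory trade* begins at the first step $j$ with $x_j>y_j$, and $j=T+1$ if there is none. As in [9], it buys just the shortfall at step $j$ and trades maximally afterwards.[^1]

[^1]: The description in [1] can be read as trading maximally at step $j$ too. This makes no difference when the remaining prices are all $U$, as in the worst case analyzed there, but in general it would break the bound. With prices $U,\dots,U,L$, limits $1,\dots,1,1-\varepsilon$, and no voluntary purchase, the player would pay $U$ while $\mathrm{OPT}\le L+2\beta+\varepsilon U$.

**Competitive analysis.** Both bounds in [1] exempt the compulsory trade from switching costs (see Lemma B.3 and the proof of Theorem 3.3 there). Accordingly, we set

$$
\mathrm{ALG}:=\sum_{t=1}^T g_t(x_t)+\beta\,\mathrm{TV}(x_1,\dots,x_{j-1},0,\dots,0),
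$$

and call an algorithm $c$-competitive if $\mathrm{ALG}\le c\cdot\mathrm{OPT}$ on every instance. Charging all switching adds at most $\beta\,\mathrm{TV}(0,\dots,0,x_j,\dots,x_T)$. This is at most $2\beta$, and at most $2\beta d$ if every $d_t=d$.

The following observation lets us analyze plans alone.

**Lemma 2.1.** *The schedule $x$ is feasible, and*

$$
\mathrm{ALG}\le V(y):=\sum_t g_t(y_t)+\beta\,\mathrm{TV}(y)+U\Big(1-\sum_t y_t\Big).
$$

*Proof.* If $j=T+1$, then $x=y$, and the rule at step $T$ gives $\sum_t y_t=1$. Otherwise, the remaining capacity covered the remaining demand just before step $j$, so $x_j\le d_j$. After step $j$ the two are equal, so $x_t=d_t$ for $t>j$. Thus $x$ is feasible and $x\ge y$. Finally, $g_t(x_t)\le g_t(y_t)+U(x_t-y_t)$, and by (1) truncating $y$ cannot increase its variation. ∎

### 2.2 Background: Thresholds and Static Prices

**The threshold function.** The map $a\mapsto(U-2\beta-Ua)e^a$ decreases strictly from $U-2\beta$ to $0$ on $[0,1-2\beta/U]$. It therefore takes the value $U-2\beta-L$ at a unique point $a=1/\alpha$, and $\alpha>1$. Solving with the Lambert $W$ function gives the constant of [1]:

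$$
\alpha=\Big[W\Big(\big(\tfrac{2\beta}{U}+\tfrac LU-1\big)e^{2\beta/U-1}\Big)-\tfrac{2\beta}{U}+1\Big]^{-1}.
$$

Define

$$
\psi(v):=U-2\beta-(U-2\beta-U/\alpha)\,e^{v/\alpha},\qquad v\in[0,1].
$$

The threshold used in [1] is $\phi=\psi+\beta$. The function $\psi$ decreases strictly from $\psi(0)=U/\alpha$ to $\psi(1)=L$, and it satisfies

$$
-\alpha\psi'=U-2\beta-\psi. \tag{2}
$$

Integrating gives

$$
\int_0^w(\psi+2\beta)+U(1-w)=\alpha\psi(w). \tag{3}
$$

**Static prices.** El-Yaniv et al. [2] observed that averaging a randomized search rule gives a deterministic trading rule. The closest precedent for our upper bound is due to Sun, Nekouyan Jazi, Tan, and Boutaba [10]. For multi-unit online selection, a maximization problem, they draw one static price whose quantile function is the usual threshold. They then compare the quantity sold at each price with the offline solution. We adapt that idea to minimization with a deadline, convex costs, and switching costs.

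**Adversaries.** Quoting the current threshold is the classical adversary for $k$-search [4]. Inserting blocks of worst-case prices to force switching comes from [5, 1]. We add a rule for when to interrupt a run of good prices.

## 3 Competitive Algorithms

We first determine the optimal ratio and then return to RORO. Full proofs are in Appendix A.

### 3.1 Solving OCS-min by averaging static prices

For a price $p\ge0$, let $s_t(p)$ be the length of the initial interval $\{u\in[0,d_t]:g_t'(u)\le p\}$. This is the supply available at step $t$ at marginal price at most $p$. The *static rule* with price $p$ takes all such supply until it holds one unit:

$$
z_t(p):=\min\Big\{s_t(p),\ 1-\sum_{\tau<t}z_\tau(p)\Big\}.
$$

Its total purchase is $Q(p):=\min\{1,\sum_t s_t(p)\}$.

**Definition 3.1 (AVG).** The algorithm AVG plays the plan

$$
y_t:=\int_0^1 z_t(\psi(v))\,dv.
$$

The partial sums of $z_t(p)$ are monotone in $p$, so the integral exists. As an average of online plans, $y$ is a deterministic online plan.

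**Theorem 3.2.** *AVG is $\alpha$-competitive for OCS-min, for all convex cost functions and all rate constraints.*

*Proof sketch.* The static rule pays at most $p+2\beta$ per unit bought and $U$ per unit left over. By (2), the average of these bounds is at most $\alpha\int_0^\infty(1-Q)$. Every feasible schedule buys at least $1-Q(p)$ at marginal prices above $p$, so $\mathrm{OPT}\ge\int_0^\infty(1-Q)$. See Appendix A.1. ∎

**Theorem 3.3.** *Every deterministic online algorithm for OCS-min has competitive ratio at least $\alpha$. This holds even with linear costs, $d_t=1$, and a known horizon.*

*Proof sketch.* The adversary offers the price $\psi(q)$, where $q$ is the amount bought at earlier offers. It withdraws the offer whenever the purchase rate jumps, which makes the player pay almost $2\beta$ per unit for switching. Eventually a long offer goes nearly unused. Then OPT is at most about $\psi(q)$, while by (3) the player pays at least about $\alpha\psi(q)$. See Appendix A.2. ∎

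Thus $\alpha$ is the optimal deterministic ratio. The same adversary shows that the accounting convention is needed.

**Proposition 3.4.** *Suppose $U>\alpha(L+2\beta)$. If the compulsory trade also pays switching costs, then no deterministic algorithm is $\alpha$-competitive.*

The hypothesis holds, for example, for the parameters in Proposition 3.5(a).

### 3.2 The scope of RORO-min

Write $w_t=\sum_{\tau\le t}y_\tau$. RORO-min chooses $y_t$ to minimize $g_t(x)+\beta|x-y_{t-1}|-\int_{w_{t-1}}^{w_{t-1}+x}\phi$ over $0\le x\le\min\{d_t,1-w_{t-1}\}$. Since $|u|=2u^+-u$, this objective differs by a constant from

$$
F_t(x):=g_t(x)+2\beta(x-y_{t-1})^+-\int_{w_{t-1}}^{w_{t-1}+x}(\psi+2\beta).
$$

**Proposition 3.5.** *RORO-min is not $\alpha$-competitive.*

*(a) For $U=100$, $\beta=1$, and $L=98-78e^{1/5}\approx2.73$, the bound fails with linear costs and $d_t=1/2$. It also fails with convex costs and $d_t=1$.*

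*(b) For fixed $L$ and $\beta$, the competitive ratio of RORO-min divided by $\alpha$ is unbounded as $U\to\infty$.*

The examples offer a limited supply at price $L$. Buying it lowers RORO's threshold, so RORO rejects a later price that it needed to accept.

The proof in [1] fails at two points. Its bound $\mathrm{OPT}\ge\phi(w)-\beta$ (Lemma B.2 there) does not hold on these examples. Its rate-constraint argument (Lemma B.4 there) shows that the online cost falls by more than OPT does, whereas preserving the ratio requires it to fall by $\alpha$ times as much. The following case survives.

**Proposition 3.6.** *RORO-min is $\alpha$-competitive when costs are linear and no rate constraint binds, meaning that $y_t<d_t$ whenever $w_t<1$. In particular, this covers linear costs with $d_t=1$.*

## 4 Conclusion

The optimal ratio for OCS-min follows from averaging static prices and charging $2\beta$ for every unit bought. In particular, an optimal algorithm need not adapt its prices to its previous decision. Such adaptation may still give smoother schedules in practice, and we make no empirical claim for AVG. It remains to determine the optimal ratio when the compulsory trade also pays for switching, which Proposition 3.4 shows is a different problem.

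## Appendix A: Proofs

### A.1 Competitive result for AVG

*Proof of Theorem 3.2.* The static rule buys only at marginal prices at most $p$, so $g_t(z_t(p))\le p\,z_t(p)$. Jensen's inequality gives $g_t(y_t)\le\int_0^1\psi(v)\,z_t(\psi(v))\,dv$. Together with Lemma 2.1 and (1), this yields

$$
\begin{aligned}
\mathrm{ALG}&\le U-\int_0^1\big(U-2\beta-\psi(v)\big)\,Q(\psi(v))\,dv\\
&=U-\alpha\int_L^{U/\alpha}Q(p)\,dp\\
&=\alpha\int_0^{U/\alpha}\big(1-Q(p)\big)\,dp.
\end{aligned}
$$

The first equality uses (2) and the substitution $p=\psi(v)$. The second uses $Q(p)=0$ for $p<L$.

Now let $x^*$ be an optimal schedule. The set $\{u\in[0,x_t^*]:g_t'(u)>p\}$ has length $(x_t^*-s_t(p))^+$. Since $\sum_t x_t^*=1$,

$$
\mathrm{OPT}\ge\sum_t\int_0^{x_t^*}g_t'(u)\,du=\int_0^\infty\sum_t\big(x_t^*-s_t(p)\big)^+dp\ge\int_0^\infty\big(1-Q(p)\big)\,dp.
$$

As $Q\le1$, we conclude that $\mathrm{ALG}\le\alpha\,\mathrm{OPT}$. ∎

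### A.2 Lower bound for OCS-min

*Proof of Theorem 3.3.* Fix an integer $m\ge1$ and put $\eta_k=(m+1)^{k-m-1}$. Then $\eta_{m+1}=1$ and $\sum_{i=1}^{k-1}\eta_i<\eta_k/m$. All costs are linear, and $d_t=1$. The adversary plays rounds with two parts:

1. A *pause* of $m$ steps at price $U$.
2. A *run* of up to $m$ steps at price $\psi(q)$, where $q$ is the total bought in earlier runs. The run is *cut* after its $k$th step if the purchase at that step exceeds $\eta_k$.

After the first uncut run, the price stays at $U$. Each cut run buys more than $\eta_1=(m+1)^{-m}$, so there are at most $(m+1)^m$ rounds. We may therefore fix $T=2m(m+1)^m+1$ in advance. All rounds end before step $T$, the only step at which a compulsory trade can occur.

Let $q$ now denote the total bought in cut runs. Buying $1/m$ at each step of the uncut run shows that

$$
\mathrm{OPT}\le\psi(q)+2\beta/m.
$$

*Purchasing cost.* A cut run that raises the total from $q'$ to $q''$ costs $(q''-q')\psi(q')\ge\int_{q'}^{q''}\psi$. The uncut run buys at most $\sum_{k\le m}\eta_k<1/m$, and everything else is bought at price $U$. The player therefore pays at least $\int_0^q\psi+U(1-q-1/m)$.

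*Switching cost.* Consider a round with a cut run. Suppose the player buys $a$ in the pause and $b$ in the run. Some step of the pause has purchase at most $a/m$. If the run is cut at its $k$th step, its earlier steps total less than $\eta_k/m<b/m$, so its last purchase is at least $b-b/m$. The upward movement within this round is thus at least $b-(a+b)/m$. Summing over rounds and using (1), the switching cost is at least $2\beta(q-1/m)$.

Adding the two costs and applying (3) gives

$$
\mathrm{ALG}\ge\alpha\psi(q)-(U+2\beta)/m\ge\alpha\,\mathrm{OPT}-O(1/m).
$$

Since $\mathrm{OPT}\ge L>0$, letting $m\to\infty$ proves the theorem. ∎

*Proof of Proposition 3.4.* Suppose an algorithm is $\alpha$-competitive with all switching charged, and fix $\varepsilon\in(0,1)$. Use the adversary above, but offer $\psi(0)$ whenever $q<\varepsilon$.

If the final $q$ is at least $\varepsilon$, the lower bound on the player's cost increases by $\int_0^\varepsilon(\psi(0)-\psi)>0$, while the bound on OPT is unchanged. This is impossible for large $m$. Hence $q<\varepsilon$, and the player's cost is at most $\alpha(\psi(0)+2\beta/m)=U+O(1/m)$.

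The player buys all but $\varepsilon+1/m$ at price $U$ and pays at least $2\beta x_T$ for switching. It follows that $2\beta x_T\le\varepsilon U+O(1/m)$.

Now change the last price to $L$, which leaves the player's schedule unchanged. The player pays at least $U(1-\varepsilon-1/m-x_T)$, while $\mathrm{OPT}\le L+2\beta$. For small $\varepsilon$ and large $m$, this contradicts $U>\alpha(L+2\beta)$. ∎

### A.3 Results for RORO-min

*Proof of Proposition 3.5.* Take $\varepsilon\in(0,1/2]$, $d_t=d:=1-\varepsilon$, $T\ge5$, and linear costs with prices

$$
L,\quad U,\quad \psi(d),\quad U,\ \dots,\ U.
$$

RORO-min acts as follows.

- At step 1, $F_1'(x)=L-\psi(x)<0$ on $(0,d)$, so $y_1=d$.
- At price $U$, $F_t'\ge U-2\beta-\psi>0$, so $y_t=0$.
- At step 3, $F_3'(x)=\psi(d)-\psi(d+x)>0$ for $x>0$, so $y_3=0$.

The compulsory trade does not begin before step 4, so the remaining $\varepsilon$ is bought at price $U$. An offline player can buy it at step 3 instead. Hence

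$$
\mathrm{ALG}\ge\varepsilon U,\qquad \mathrm{OPT}\le dL+\varepsilon\psi(d)+2\beta. \tag{4}
$$

(a) These parameters give $\alpha=5$, $L<3$, and $\psi(1/2)=98-78e^{1/10}<12$. With $\varepsilon=1/2$, (4) gives $\mathrm{ALG}\ge50$ and $\alpha\,\mathrm{OPT}<5\cdot9.5=47.5$.

For the convex example, keep the later prices and set $d_t=1$. Let $g_1'$ equal $L$ on $[0,0.5]$, rise linearly to $U$ on $[0.5,0.51]$, and equal $U$ afterwards. Then $y_1\in[0.5,0.51]$, and all later $y_t$ vanish as before. So $\mathrm{ALG}\ge49$, while the bound on OPT still holds.

(b) By (2), $|\psi'|\le U/\alpha$, so $\psi(d)\le L+\varepsilon U/\alpha$. Then (4) gives

$$
\frac{\mathrm{ALG}}{\alpha\,\mathrm{OPT}}\ge\frac{\varepsilon}{(L+2\beta)\alpha/U+\varepsilon^2}.
$$

With $a=1/\alpha$, the equation defining $\alpha$ reads

$$
L=U\big(1-(1-a)e^a\big)+2\beta(e^a-1)\le Ua^2+2\beta(e^a-1).
$$

If $Ua$ stayed bounded along a sequence $U\to\infty$, the right side would tend to $0$, which is impossible. Thus $\alpha/U\to0$, and the lower bound on the ratio tends to $1/\varepsilon$. Since $\varepsilon$ can be arbitrarily small, the claim follows. ∎

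*Proof of Proposition 3.6.* This is the valid part of the argument in [1], in shorter form. Let $w=w_T$. By (1), (3), and $F_t(y_t)\le F_t(0)=0$,

$$
\mathrm{ALG}\le V(y)=\alpha\psi(w)+\sum_t F_t(y_t)\le\alpha\psi(w).
$$

If $w=1$, then $\psi(w)=L\le\mathrm{OPT}$. Otherwise no $y_t$ lies at the right end of its range, so the right derivative of $F_t$ at $y_t$ is nonnegative. The price at step $t$ is then at least $\psi(w_t)\ge\psi(w)$, and again $\mathrm{OPT}\ge\psi(w)$. ∎

## Appendix B: Formulation and Proofs for OCS-max

### B.1 Formulation and assumptions

In OCS-max the functions $g_t$ are concave, the switching cost is subtracted from the revenue, and $0<2\beta<L$. An algorithm is $c$-competitive if $\mathrm{OPT}\le c\cdot\mathrm{ALG}$. The compulsory trade is treated as in Section 2.1. The proof of Lemma 2.1, now using $g_t'\ge L$, gives

$$
\mathrm{ALG}\ge\sum_t g_t(y_t)-\beta\,\mathrm{TV}(y)+L(1-w_T). \tag{5}
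$$

Define

$$
\omega:=1+\frac{2\beta}{L}+W\Big(\frac{U/L-1-2\beta/L}{e^{1+2\beta/L}}\Big),\qquad
\Psi(v):=L+2\beta+(\omega L-L-2\beta)e^{\omega v}.
$$

Then $\Psi$ is monotone, $\Psi(0)=\omega L$, $\Psi(1)=U$, and $\Psi'=\omega(\Psi-L-2\beta)$. Integrating,

$$
\int_0^w(\Psi-2\beta)+L(1-w)=\Psi(w)/\omega. \tag{6}
$$

The threshold in [1] is $\Phi=\Psi-\beta$. RORO-max chooses $y_t\in[0,\min\{d_t,1-w_{t-1}\}]$ to maximize $g_t(x)-\beta|x-y_{t-1}|-\int_{w_{t-1}}^{w_{t-1}+x}\Phi$. Up to a constant, this objective is

$$
G_t(x):=g_t(x)-2\beta(x-y_{t-1})^+-\int_{w_{t-1}}^{w_{t-1}+x}(\Psi-2\beta).
$$

### B.2 Competitive result for RORO-max

**Theorem B.1.** *RORO-max is $\omega$-competitive for all concave price functions and all rate constraints.*

*Proof.* We use a primal-dual argument in the style of [3]. Put $a_t=G_t(y_t)\ge G_t(0)=0$ and $p=\Psi(w_T)$. By (1), (5), and (6),

$$
\mathrm{ALG}\ge p/\omega+\sum_t a_t.
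$$

If $2\beta\ge U-L$, then $\Psi$ is non-increasing, so $p\ge U\ge\mathrm{OPT}$ and we are done. Otherwise $\Psi$ is increasing and $\omega>1$. We claim that $g_t(x)-px\le a_t$ for every $x\in[0,d_t]$.

If $x\le y_t$, then $a_t\ge G_t(x)\ge g_t(x)-px$.

If $x>y_t$, then $y_t<d_t$. Either $w_t=1$ and $p=U$, or the right derivative of $G_t$ at $y_t$ is nonpositive. In both cases $g_t'(y_t)\le p$. Concavity then gives $g_t(x)-px\le g_t(y_t)-py_t\le a_t$.

Summing the claim over an optimal schedule yields $\mathrm{OPT}\le p+\sum_t a_t\le\omega\,\mathrm{ALG}$. ∎

### B.3 Lower bound for OCS-max

**Theorem B.2.** *If $2\beta\le U-L$, every deterministic online algorithm for OCS-max has competitive ratio at least $\omega$.*

*Proof.* Here $\Psi$ is non-decreasing. Use the adversary of Appendix A.2 with $L$ in place of $U$ and $\Psi(q)$ in place of $\psi(q)$. The player's revenue is at most $\int_0^q\Psi+L(1-q)+U/m$, and its switching cost is again at least $2\beta(q-1/m)$. By (6),

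$$
\mathrm{ALG}\le\Psi(q)/\omega+(U+2\beta)/m,\qquad \mathrm{OPT}\ge\Psi(q)-2\beta/m.
$$

Letting $m\to\infty$ finishes the proof. ∎

The hypothesis of Theorem B.2 is not stated in [1], but it is necessary. If $2\beta>U-L$, then $\omega=\Psi(0)/L>U/L$, while by (5) the zero plan is already $(U/L)$-competitive.
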